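\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nG}{\overline{\Gamma}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Adjoint curves in softly linear time]{Adjoint curves in softly linear time in small characteristic}
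\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a plane curve of degree $n$ and geometric genus $g$, with arbitrary singularities, over a finite field of characteristic $p\le n$. Our main algorithm returns a uniformly random adjoint curve of degree $n-2$ in time $\Ot(p^2n^2)$. For fixed $p$, this is softly linear in the size of the equation of $\Gamma$. The algorithm iterates the Cartier operator and never locates a singular point.

We give three applications for fixed $p$. The Gorenstein adjoint ideal is generated, up to saturation, in time $\Ot(n^2)$ per generator. Riemann--Roch spaces are computed at a cost governed by the geometric genus instead of the arithmetic genus. Finally, every rational plane curve is parametrized in time $O(n^{2+\varepsilon})$.
\end{abstract}
\maketitle

\section{Introduction}

Since the work of Brill and Noether, adjoint curves have been the standard way to pass from a singular plane equation to the linear series on the nonsingular model. Gorenstein \cite{Go} defined them as the curves whose local equations lie in the conductor. Their equations generate the \emph{Gorenstein adjoint ideal} $\GG$. For a curve $\Gamma$ of degree $n$, the adjoints of degree at least $n-3$ cut out the canonical series and its twists.

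B\"ohm, Decker, Laplagne, and Pfister \cite{BDLP} compute $\GG$ from local normalizations. The applications they have in mind are Riemann--Roch spaces, Goppa codes, points in moduli spaces, and the parametrization of rational curves (for the latter, see also \cite{SWP,vH}). In all of these, the genus $g$ is typically $O(n)$, far below the arithmetic genus $\binom{n-1}{2}$. Indeed, a plane model of a general curve of genus $g$ has degree at least $2g/3+2$, and the bound $g=O(n)$ also holds in every asymptotically good family of curves over a fixed finite field. Such a curve has about $n^2/2$ adjoint conditions, and the question is whether one can avoid solving them as a linear system.

The known algorithms do solve such a system. Let $\omega$ be a feasible exponent for matrix multiplication. Following Brill and Noether, one computes a Riemann--Roch space $L(D_+-D_-)$ with $O((n^2+\deg D_+)^\omega)$ operations for nodal curves \cite{LGS}. The same exponent is reached for all curves in characteristic zero \cite{ABCL}, and it drops to $(\omega+1)/2$ for ordinary singularities \cite{ACL}. The approaches of M\v{n}uk \cite{Mn} and Hess \cite{He} start from an integral basis; see also \cite{KH,DW}. By Poteaux and Weimann \cite{PW}, such a basis costs $n^{3+o(1)}$ operations if the characteristic is zero or exceeds $n$, and $n^{4+o(1)}$ otherwise. Reducing it costs a further $\Ot(n^{\omega+1})$. To our knowledge, no bound below $n^{\omega+1}$ has been published, in any characteristic, for finding an adjoint of degree $n-2$ or for parametrizing a rational curve. Small characteristic has been the most expensive case.

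In this paper, we show that in small characteristic both problems can be solved in essentially the time needed to read the equation. Let the ground field be finite of characteristic $p\le n$, let the singularities be arbitrary, and put $N=n+g+\deg D_+$. We prove the following, for every $\varepsilon>0$.
\begin{enumerate}
\item A uniformly random adjoint of any degree $m\ge n-2$ can be computed in time $\Ot(pn(pn+m))$ (Theorem \ref{thm:main}). Generators of $\GG$, up to saturation, cost $\Ot(p^2n^2)$ each (Corollary \ref{cor:ideal}).
\item The genus and a compressed basis of $L(D)$ can be computed in time $O(p^\omega n^{\omega-1}N^{1+\varepsilon})$ (Theorem \ref{thm:basis}). Given the genus, the dimension and a random element of $L(D)$ cost $O(p^2N^{2+\varepsilon})$ (Theorem \ref{thm:blackbox}).
\item A rational curve can be parametrized in time $O(p^2n^{2+\varepsilon})$ (Theorem \ref{thm:param}).
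\end{enumerate}
The equation has about $n^2/2$ coefficients. So, for fixed $p$, the exponent $2$ is optimal in (1) with $m=O(n)$, in (3), and in the second part of (2) when $N=O(n)$. The algorithms are randomized, the divisors in (2) are supported on smooth points, and a small ground field is first extended by degree $O(\log N)$. We obtain nothing in characteristic zero or for large $p$, and the algorithms have not been implemented.

The link between Frobenius and the conductor is known. In dimension one, the conductor is the test ideal (Vassilev; see \cite[Example~3.5]{Hu}). Test ideals are computed by iterating Frobenius roots \cite{TI}, and Frobenius drives the normalization algorithms of \cite{LP,SS}. These methods handle a whole module at each step, by Gr\"obner bases or linear algebra. Our contribution is to carry a \emph{single} differential form through $O(\log n)$ steps, each of which is onto on global sections and costs a few polynomial multiplications. For the applications, we combine this with the division of sections used by Khuri-Makdisi \cite{KM} and with the algorithms of \cite{KS,KU,Ne}.

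Section \ref{sec:cartier} recalls adjoints and the Cartier operator. Section \ref{sec:high} produces adjoints of degree about $pn$, and Section \ref{sec:low} lowers their degree. Section \ref{sec:rr} treats Riemann--Roch spaces, and Section \ref{sec:param} treats single functions and parametrization.

\section{Adjoint ideals and the Cartier operator}\label{sec:cartier}

\begin{notation}\label{not:setup}
Let $k$ be a finite field of characteristic $p$. Let $\Gamma\subset\mathbb P^2_k$ be a geometrically integral curve of degree $n\ge\max(p,3)$, defined by $F\in k[X,Y,Z]$, and put $f=F(x,y,1)$. We suppose that $|k|\ge n^5$ and that
\begin{enumerate}
\item[(i)] $f$ is monic of degree $n$ in $y$,
\item[(ii)] the line $Z=0$ meets $\Gamma$ in $n$ distinct points, and
\item[(iii)] $P_0=(0,0)$ lies on $\Gamma$, with $f_y(P_0)\ne0$.
\end{enumerate}
\emph{Time $T$} means $T(\log|k|)^{O(1)}$ bit operations. The symbol $\Ot$ hides logarithmic factors. Constants may depend on $\varepsilon$, but not on $p$.
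\end{notation}

\begin{remark}\label{rem:wlog}
A field extension of degree $O(\log n)$ makes $k$ large enough. A random projective transformation, at cost $\Ot(n^2)$, then achieves (i) and (ii). By the Weil bound, a point as in (iii) is found on one of $O(n)$ random vertical lines with constant probability. Multipoint evaluation and root finding do this in time $\Ot(n^2)$. If we want a uniformly random element of a space defined over the original field, we take the trace of one over the extension.
\end{remark}

Let $\nG$ be the nonsingular model, $g$ its genus, and $\cK$ its canonical sheaf. Write $A=k[x,y]/\langle f\rangle$, and $A_{\le m}$ for the image of the polynomials of degree at most $m$. The pole divisor $H$ of $x$ is reduced of degree $n$. For a divisor $G$, put
\[
\Omega(G)=H^0(\nG,\cK(G)),\qquad \Omega_m=\Omega(mH).
\]
Let $\Delta$ be the conductor divisor, $R$ the ramification divisor of $x$, and $W=R+\Delta$. The divisor $W$ is disjoint from $H$, and
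\[
\dv(dx)=R-2H,\qquad \dv(f_y)=W-(n-1)H,\qquad \deg W=n(n-1).
\]
By Max Noether's theorem, $\GG_m/\langle F\rangle_m=L(mH-\Delta)$ for all $m$ (see \cite{Go} and \cite[Section 3]{BDLP}). Hence
\begin{equation}\label{eq:gor}
\GG_m/\langle F\rangle_m\ \cong\ \Omega_{m-n+3},\qquad h\mapsto h\,dx/f_y .
\end{equation}
We always store a form by its numerator $h$, with $\deg_yh<n$. Since $L(mH-\Delta)\subset A_{\le m}$, we also have
\begin{equation}\label{eq:sandwich}
\Omega(mH-W)\subset A_{\le m-2}\,dx\subset\Omega_m .
\end{equation}

The \emph{Cartier operator} $\kappa$ is the additive map on rational forms with $\kappa(u^p\eta)=u\,\kappa(\eta)$ which, in any local parameter $t$, is given by
\[
\kappa\Big(\sum_j a_jt^j\,\frac{dt}{t}\Big)=\sum_j a_{pj}^{1/p}\,t^j\,\frac{dt}{t}.
\]
Its kernel consists of the exact forms. For $q=p^e$, every form can be written uniquely as
\begin{equation}\label{eq:split}
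\eta=\sum_{i=0}^{q-1}x^{q-1-i}u_i^q\,dx,\qquad\text{and then}\qquad \kappa^e(x^i\eta)=u_i\,dx .
\end{equation}
Let $\Fr$ be the absolute Frobenius of $\nG$. We will twice use that a map of coherent sheaves on a curve with torsion cokernel is onto on $H^1$. Part (2) below is a crude form of a result of Tango \cite{Ta}.

\begin{lemma}\label{lem:onto}
Let $G$ be a divisor, and let $G_{\rm red}$ be the sum of the points in its support.
\begin{enumerate}
\item The map of sheaves $\kappa\colon\Fr_*\cK(G)\to\cK(\lceil G/p\rceil)$ is onto.
\item If $\deg(G-G_{\rm red})>2g-2$, it is onto on global sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the local formula. For (2), the derivation $d$ maps $\Fr_*\cO(G-G_{\rm red})$ to the kernel of $\kappa$, with torsion cokernel. So $H^1$ of this kernel vanishes.
\end{proof}

Define $\nabla\big(\sum c_{ij}x^iy^j\big)=\sum c_{pi+p-1,\,pj+p-1}^{1/p}\,x^iy^j$. St\"ohr and Voloch \cite[Theorem 1.1]{SV} show, for arbitrary singularities, that
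\begin{equation}\label{eq:sv}
\kappa(h\,dx/f_y)=\nabla(f^{p-1}h)\,dx/f_y .
\end{equation}

\begin{lemma}\label{lem:cost}
Given $\eta\in\Omega_m$, the forms $\kappa(x^i\eta)$, $0\le i<p$, can be computed in total time $\Ot(pn(pn+m))$.
\end{lemma}

\begin{proof}
All their numerators are read off from the product $f^{p-1}h$. This has degree less than $pn$ in $y$ and at most $pn+m$ in $x$.
\end{proof}

\begin{example}
Consider the running example $f=x^5-y^2(y-1)^3$ of \cite{BDLP}, now with $p=2$. The form $y\,dx$ has numerator $yf_y=y^3(y+1)^2$. Iterating $h\mapsto\nabla(fh)$ gives
\[
x^2y(y+1),\quad x^3,\quad xy(y+1),\quad y(y+1)^2,\quad x^2(y+1),
\]
and then $x^3$ again. The last four polynomials are a basis of $\GG_3$. They are the reductions of the four generators which \cite{BDLP} obtains from the normalization.
\end{example}

\section{Adjoints of large degree}\label{sec:high}

By Lemma \ref{lem:onto}, the operator $\kappa$ divides both $m$ and $W$ in \eqref{eq:sandwich} by $p$. We want to remove $W$, whose multiplicities may be close to $n^2$. Iterating $\kappa$ would therefore require an enormous starting degree. Instead, we reassemble the $p$ forms $\kappa(x^i\eta)$ into one form of nearly the original degree.

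Put $\tau=p\lceil 2n/p\rceil$, so that $2n\le\tau<3n$. For $s\ge0$ and $c\in k^*$, let $\rho=x^{ps+1}-c^p$. We call $c$ \emph{admissible} for $s$ if $\rho$ has no zero on the support of $W$. Since $(a-b)^{p-1}=\sum_i a^ib^{p-1-i}$ in characteristic $p$, we have
\begin{equation}\label{eq:T}
T_{s,c}(\eta):=\sum_{i=0}^{p-1}c^{p-1-i}x^{is}\,\kappa(x^i\eta)=\kappa(\rho^{p-1}\eta).
\end{equation}

\begin{proposition}\label{prop:key}
Let $c$ be admissible for $s$, and put $m=p(s+\tau)+1$ and $m'=m-(p-1)\tau$. For every divisor $0\le E\le W$,
\[
T_{s,c}\big(\Omega(mH-E)\big)=\Omega\big(m'H-\lfloor E/p\rfloor\big).
\]
\end{proposition}

\begin{proof}
The polynomial $\rho$ is squarefree, and $x$ is unramified at its zeros. So its zero divisor $Z_\rho$ is reduced, and it is disjoint from $E$ and $H$. Multiplication by $\rho^{p-1}$ identifies $\cK(mH-E)$ with $\cK(G)$, where
\[
G=\big(m+(p-1)(ps+1)\big)H-E-(p-1)Z_\rho=pm'H-E-(p-1)Z_\rho .
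\]
Since $\lceil G/p\rceil=m'H-\lfloor E/p\rfloor$, Lemma \ref{lem:onto}(1) gives an exact sequence
\[
0\to\mathcal B\to\Fr_*\cK(mH-E)\xrightarrow{\ T_{s,c}\ }\cK(m'H-\lfloor E/p\rfloor)\to0,
\]
with $\mathcal B$ of rank $p-1$. It suffices to show that $H^1(\mathcal B)=0$.

Let $u_0,\dots,u_{p-1}$ be local sections of $\cO((s+\tau-1)H-E)$, and put $\eta=\sum_i x^{p-1-i}u_i^p\,dx$. This form vanishes on $E$. Along $H$, its poles have order at most $(p-1)+p(s+\tau-1)+2=m$. So $\eta$ is a local section of $\cK(mH-E)$, and by \eqref{eq:split},
\[
T_{s,c}(\eta)=\sum_i c^{p-1-i}x^{is}u_i\,dx .
\]
Now let $v$ be a local section of $\cO((\tau-1)H-E)$, and let $0\le i\le p-2$. The choice $(u_i,u_{i+1})=(x^sv,-cv)$, with all other $u_j$ zero, gives a section of $\mathcal B$. We obtain an injection
\[
\cO((\tau-1)H-E)^{\oplus(p-1)}\to\mathcal B
\]
of sheaves of the same rank, so its cokernel is torsion. The line bundle on the left has degree at least $(2n-1)n-n(n-1)=n^2>2g-2$. Hence $H^1(\mathcal B)=0$.
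\end{proof}

So one step divides $E$ by $p$, but it lowers the degree only by an additive term $O(pn)$. This yields Algorithm \ref{alg:high}.

\begin{algorithm}[Random adjoint of large degree]\label{alg:high}\

\noindent\emph{Input:} $\Gamma$ as in Notation \ref{not:setup}, and $m>p\tau$ with $m\equiv1\bmod p$.

\noindent\emph{Output:} A uniformly random element of $\Omega_m$.
\begin{enumerate}
\item Put $e=\lceil\log_pn^2\rceil$ and $m_j=m+(e-j)(p-1)\tau$ for $0\le j\le e$.
\item Choose $r\in A_{\le m_0-2}$ uniformly at random, and put $\eta=r\,dx$.
\item For $j=0,\dots,e-1$, put $s=(m_j-1)/p-\tau$, choose an admissible $c$, and replace $\eta$ by $T_{s,c}(\eta)$.
\item Return $\eta$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:high}
Algorithm \ref{alg:high} is correct and runs in expected time $\Ot(pn(pn+m))$.
\end{proposition}

\begin{proof}
Fix the admissible elements, and let $V_j$ be the image of $A_{\le m_0-2}\,dx$ under the first $j$ operators. By \eqref{eq:sandwich} and Proposition \ref{prop:key},
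\[
\Omega\big(m_jH-\lfloor W/p^j\rfloor\big)\subset V_j\subset\Omega_{m_j}.
\]
Since $p^e>\deg W$, we get $V_e=\Omega_m$. A surjective homomorphism of finite groups takes the uniform distribution to the uniform distribution.

Each geometric point of $W$ excludes at most one value of $c$, so a random $c$ is admissible with probability at least $1/2$. Admissibility means that $f$ and $f_y$ are coprime over the product of fields $k[x]/\langle\rho\rangle$. This is decided in time $\Ot(nm_0)$ by the fast Euclidean algorithm over such rings \cite{DMSX}. Finally, $m_0=m+O(pn\log n)$, and each of the $O(\log n)$ operators is applied using the sum in \eqref{eq:T} and Lemma \ref{lem:cost}.
\end{proof}

\section{Lowering the degree}\label{sec:low}

On forms with poles of small order, $\kappa$ need not be onto. We therefore lower the degree by subtracting a form with nearly the same polar part.

\begin{proposition}\label{prop:retract}
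Let $1\le m'\le m\le2m'$. There is a $k$-linear map $\pi\colon\Omega_m\to\Omega_{m'}$ which is the identity on $\Omega_{m'}$ and can be evaluated in time $\Ot(pn(pn+m))$.
\end{proposition}

\begin{proof}
Put $z=1/x$, $w=y/x$, and $B=k[[z]][w]/\langle z^nf(1/z,w/z)\rangle$. By (i) and (ii), $B$ is the product of the complete local rings at the points of $H$, and $z$ is a parameter in each of them. A form $u\,dx$ has poles of order at most $m$ on $H$ iff $u\in z^{2-m}B$.

Each $u\in B[1/z]$ has a unique expansion $\sum c_{ij}z^iw^j$ with $0\le j<n$. Let $[u]$ be the sum of the terms with $i+j\le0$. Since $z^iw^j=x^{-i-j}y^j$, we have $[u]\in A$. The remaining terms have $i\ge2-n$, so $(u-[u])\,dx$ has poles of order at most $n$.

Given $\eta=u\,dx\in\Omega_m$, let $\bar u$ be the sum of the terms of $u$ with $i<2-m'$. Let $q=p^e\ge1$ be minimal with $qm'\ge n$. Define
\[
r=[x^{q-1}\bar u^q],\qquad\pi(\eta)=\eta-\kappa^e(r\,dx).
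\]
This is $k$-linear in $\eta$, and it is regular away from $H$. Along $H$, we have $\kappa^e(x^{q-1}\bar u^q\,dx)=\bar u\,dx$, and so
\[
\pi(\eta)=(u-\bar u)\,dx+\kappa^e\big((x^{q-1}\bar u^q-r)\,dx\big).
\]
The two summands have poles of order at most $m'$ and $\lceil n/q\rceil\le m'$, respectively. Thus $\pi(\eta)\in\Omega_{m'}$. If $\eta\in\Omega_{m'}$, then $\bar u=0$ and $\pi(\eta)=\eta$.

Since $z^{n-1}f_y$ is a unit of $B$, we find $\bar u$ and $r$ with one inversion and $O(\log n)$ multiplications in $B/z^{qm}B$. Here $qm\le\max(m,2pn)$. As $r\,dx\in\Omega_{qm}$, Lemma \ref{lem:cost} bounds the remaining cost.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be as in Notation \ref{not:setup}, and let $m\ge n-2$. There is a Las Vegas algorithm which returns a uniformly distributed element of $\GG_m/\langle F\rangle_m$ in expected time $\Ot(pn(pn+m))$.
\end{theorem}

\begin{proof}
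By \eqref{eq:gor}, we have to sample from $\Omega_{m'}$, where $m'=m-n+3\ge1$. Run Algorithm \ref{alg:high} in the least permitted degree which is at least $m'$. This degree is $O(m+pn)$. Then descend to $\Omega_{m'}$ by $O(\log(m+n))$ of the surjections from Proposition \ref{prop:retract}.
\end{proof}

\begin{corollary}\label{cor:ideal}
Let $e\le n$ be an upper bound for the multiplicities of the points of $\Gamma$.
\begin{enumerate}
\item In expected time $\Ot(p^2en^2)$, we can compute $e$ adjoints which, together with $F$ and its partial derivatives, generate an ideal with saturation $\GG$ with probability at least $1-n^2/|k|$.
\item A uniformly random element of $\GG_{n-3}$ can be computed in expected time $\Ot(p^2n^3)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The partial derivatives lie in $\GG$ and have no common zero at a smooth point of $\Gamma$. Let $P$ be a singular closed point of multiplicity $e_P$. The fiber of the conductor at $P$ has dimension $e_P$ over $k(P)$. It is identified with $\cK/\cK(-Z_P)$, where $Z_P$ is the divisor defined by the maximal ideal of $P$. Since $\deg Z_P=e_P\deg P\le2\delta(\Gamma)<n^2$, the space $\Omega_n$ maps onto this fiber. So $e$ independent uniform elements of $\Omega_n$ fail to span it with probability at most $2/|k|$. There are fewer than $n^2/2$ singular points, and Nakayama's lemma concludes.

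(2) The space $\Omega_1/\Omega_0$ has dimension $n-1$, with coordinates the coefficients of degree $n-2$ of the numerator. Draw $n-1$ elements of $\Omega_1$, and repeat until they form a basis of this quotient. Then project one further uniform element of $\Omega_1$ to $\Omega_0$ along their span.
\end{proof}

At a point of multiplicity $e$, the conductor needs $e$ generators. So (1) is softly optimal for dense output when $p$ is fixed and $e$ is the largest multiplicity.

\section{Riemann--Roch spaces}\label{sec:rr}

\begin{notation}\label{not:div}
Let $\chi,v\in k[x]$ be such that, modulo $\chi$, we have $f(x,v)=0$ and $f_y(x,v)$ is invertible. The ideal $\langle\chi,y-v\rangle$ defines an effective divisor of degree $\deg\chi$. In general coordinates, every effective divisor supported on smooth points arises in this way.

We consider $D=D_+-D_-$, with $D_+$ and $D_-$ given by such pairs. We may suppose that $\deg D_-\le\deg D_+$. Put $N=n+g+\deg D_+$, and suppose that $|k|\ge N^5$.

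The \emph{expansion} of a form $\varphi\,dx$ on the divisor $(\chi,v)$ is $\varphi(x,v)\bmod\chi$. Likewise for $\varphi\,(dx)^j$.
\end{notation}

We use two published algorithms.
\begin{enumerate}
\item[(KU)] Fix $r$ and $\varepsilon>0$. If $G$ is a polynomial in $r$ variables with partial degrees less than $d_1,\dots,d_r$, and $v_1,\dots,v_r\in k[x]/\langle\chi\rangle$, then $G(v_1,\dots,v_r)$ can be computed in time $O((d_1\cdots d_r+\deg\chi)^{1+\varepsilon})$. This is \cite[Section 7]{KU} for equal partial degrees. The general case follows by writing all exponents in the base $\lceil(d_1\cdots d_r)^{\varepsilon/r}\rceil$ and rescaling $\varepsilon$.
\item[(N)] Consider $O(1)$ linear congruences in $q$ unknowns $b_i\in k[x]$, with moduli of total degree $\sigma$. The Popov basis of the solution module, for any shift, can be computed in time $\Ot(q^{\omega-1}(\sigma+q))$ \cite[Theorem 1.4]{Ne}.
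\end{enumerate}
Given bounds $\delta_i$, apply (N) with the shift $(-\delta_i)$. By the predictable degree property, the solutions with $\deg b_i<\delta_i$ have the $k$-basis $x^aB_j$, $0\le a<d_j$. Here $B_j$ runs over the rows of negative shifted degree $-d_j$.

The following lemma reduces $L(D)$ to one complete linear series, as in \cite{KM}.

\begin{lemma}\label{lem:pencil}
Let $\cN$ be a line bundle with $\deg\cN\ge2g+\deg D_+$. Let $\theta_0,\theta_1$ be independent uniform sections of $\cN(-D_+)$. With probability at least $1-(\deg\cN+1)/|k|$, the map $u\mapsto(u\theta_0,u\theta_1)$ is an isomorphism
\[
L(D)\ \cong\ \{(\xi_0,\xi_1)\in H^0(\cN(-D_-))^2\mid\xi_0\theta_1=\xi_1\theta_0\},
\]
with inverse $u=\xi_0/\theta_0$.
\end{lemma}

\begin{proof}
The bundle $\cN(-D_+)$ is base point free. With the stated probability, $\theta_0\neq0$ and $\theta_1$ vanishes at no zero of $\theta_0$. Then the two sections generate $\cN(-D_+)$. So $u\theta_0$ and $u\theta_1$ are sections of $\cN(-D_-)$ iff $\dv u\ge D_--D_+$.
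\end{proof}

We need about $n$ forms to generate a complete series over $k[x]$, and sampling them separately would take cubic time. They can all be extracted from a single sample.

\begin{proposition}\label{prop:span}
Let $q=p^e\ge16n$, let $\nu n\ge n+g$, and put $\mu=4\nu$ and $M=3q\nu+1$. Let $\eta\in\Omega_M$ be uniform, and put $\zeta_i=\kappa^e(x^i\eta)$. With probability at least $1-2/|k|$,
\[
\Omega_\mu=\sum_{i=0}^{q-1}k[x]_{<\nu}\,\zeta_i .
\]
\end{proposition}

\begin{proof}
Put $Q=q\nu-1$ and $h=\dim\Omega_\mu=g-1+\mu n$. Then $Q+M=q\mu$, and $h\le2\mu n\le Q<M$. The right hand side consists of the forms $\kappa^e(b\eta)$ with $b\in k[x]_{\le Q}$, and it lies in $\Omega_\mu$.

Let $\lambda$ be a nonzero linear form on $\Omega_\mu$. Then $\Lambda(\theta)=\lambda(\kappa^e\theta)^q$ is a linear form on $\Omega_{q\mu}$. Let $r=r(\lambda)$ be the rank of the pairing
\[
k[x]_{\le Q}\times\Omega_M\to k,\qquad(b,\eta)\mapsto\Lambda(b\eta).
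\]
The probability that $\lambda$ kills the right hand side is $|k|^{-r}$. Summed over all $\lambda$ with $r>h$, this gives at most $1/|k|$.

Suppose now that $r\le h$. The left kernel of the pairing has codimension $r$. So there are nonzero $b_1,b_2$ of degree at most $r$ such that $b_1$ and $x^{Q-r}b_2$ lie in this kernel. Since $H^1(\cK((M-Q)H))=0$, the base point free pencil trick gives
\[
\Omega_{q\mu-2r}=\Omega_{M-r}+x^{Q-r}\Omega_{M-r}.
\]
Therefore $\Lambda$ vanishes on $b_1b_2\,\Omega_{q\mu-2r}=\Omega(q\mu H-Z)$, where $Z=\dv(b_1b_2)+2rH$ is effective of degree $2rn$.

For $0\le j\le e$, put $G_j=p^{e-j}\mu H-\lfloor Z/p^j\rfloor$. Then $\lceil G_j/p\rceil=G_{j+1}$ for $j<e$. Since $2\deg Z/q\le h/4\le\mu n/2$, we have
\[
\deg\big(G_j-(G_j)_{\rm red}\big)\ \ge\ p^{e-j}\big(\mu n-2\deg Z/q\big)-n\ \ge\ \mu n/2-n>2g-2 .
\]
By Lemma \ref{lem:onto}(2), $\lambda$ vanishes on $\Omega(\mu H-E)$, where $E=\lfloor Z/q\rfloor$. Moreover, $1\le\deg E\le r/8$.

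The curve $\nG$ has at most $n(|k|^d+1)\le|k|^{2d}$ points over the extension of degree $d$. Comparing its zeta function with $1/(1-|k|^2t)$, we see that it has at most $|k|^{2j}$ effective divisors of degree $j$. For each such $E$, at most $|k|^j$ linear forms vanish on $\Omega(\mu H-E)$. So the $\lambda$ with $r\le h$ contribute at most $\sum_{j\ge1}|k|^{3j-8j}\le1/|k|$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $q=p^e$, let $\eta\in\Omega_M$, and let $E$ be given by $(\chi,v)$. The expansions on $E$ of all $\kappa^e(x^i\eta)$, $0\le i<q$, can be computed in total time $O((n^2+nM+q\deg E)^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
Using Newton iteration and (KU), lift $v$ to a root of $f$ modulo $\chi^q$. This describes the divisor $qE$. By (KU) again, compute the expansion $\varphi\in k[x]$ of $\eta$ on $qE$. Sort its coefficients to write $\varphi=\sum_i x^{q-1-i}\varphi_i^q$. Near the support of $E$, the operator $\kappa^e$ maps $\cK(-qE)$ to $\cK(-E)$. So, by \eqref{eq:split}, the $\varphi_i$ are the desired expansions.
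\end{proof}

\begin{algorithm}[Riemann--Roch space]\label{alg:rr}\

\noindent\emph{Input:} $\Gamma$ and $D$ as in Notations \ref{not:setup} and \ref{not:div}.

\noindent\emph{Output:} The genus, and a basis of $L(D)$.
\begin{enumerate}
\item Let $q=p^e$ be minimal with $q\ge16n$. Run Steps 2 and 3 for $\gamma=0,1,2,4,\dots$ until $\gamma$ is accepted.
\item Put $\nu=\lceil(n+\gamma+\deg D_+)/n\rceil$, $\mu=4\nu$, and $T=3(\gamma+\mu n)$. Sample $\eta\in\Omega_{3q\nu+1}$, and expand the $\zeta_i=\kappa^e(x^i\eta)$ on $2TP_0$ and on $D_\pm$.
\item Compute the Popov basis of the $(b_i)$ such that $\sum b_i\zeta_i$ vanishes on $TP_0$. Let $\delta_i$ be the minimum of $\nu$ and the $i$th diagonal degree, and put $d=\sum\delta_i$. Accept if $d<\gamma+\mu n$ and a fresh sample from $\Omega_\mu$ agrees on $TP_0$ with an element of $\sum k[x]_{<\nu}\zeta_i$.
\item Among the sums $\sum b_i\zeta_i$ with $\deg b_i<\delta_i$, find those which vanish on $D_+$. Choose two of them, $\theta_0$ and $\theta_1$, at random.
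\item Find the pairs $(\xi_0,\xi_1)$ of such sums for which $\xi_0,\xi_1$ vanish on $D_-$ and $\xi_0\theta_1-\xi_1\theta_0$ vanishes on $2TP_0$.
\item Return $g=d+1-\mu n$ and the functions $\xi_0/\theta_0$, for $(\xi_0,\xi_1)$ in a basis of these pairs.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:basis}
With probability $1-O(1/N)$, Algorithm \ref{alg:rr} returns the genus and a basis of $L(D)$, in expected time $O(p^\omega n^{\omega-1}N^{1+\varepsilon})$. The basis has the form $x^au_j$, $0\le a<d_j$, where
\[
u_j=\kappa^e(a_j\eta)/\kappa^e(a_0\eta),\qquad a_j\in k[x],\quad\deg a_j=O(pN).
\]
Each $u_j$ can be rewritten as a quotient of two adjoints in time $\Ot(p^2nN)$.
\end{theorem}

\begin{proof}
Let $S=\sum k[x]_{<\nu}\zeta_i\subset\Omega_\mu$. Reduction modulo a Popov basis does not raise the degree. Hence the sums with $\deg b_i<\delta_i$ represent each expansion on $TP_0$ of an element of $S$ exactly once. In particular, these expansions form a space of dimension $d$. If $\gamma\ge g$, then $\gamma$ is accepted with probability at least $1-2/|k|$, by Proposition \ref{prop:span}.

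Conversely, if $S$ and $\Omega_\mu$ have different spaces of expansions, then $\gamma$ is accepted with probability at most $1/|k|$. Suppose that they have the same space and that $\gamma$ is accepted. By Riemann--Roch and Clifford's theorem, the expansions of $\Omega_0$ on $TP_0$ span a space of dimension at least $\min(g,T/2)$. Since $d<T/2$, we get $g\le d<\gamma+\mu n$. Then $\deg\cK(\mu H)<T$, so expansion on $TP_0$ is injective on $\Omega_\mu$. It follows that
\[
\Omega_\mu=\bigoplus_i k[x]_{<\delta_i}\zeta_i,\qquad d=g-1+\mu n,\qquad g\le\gamma .
\]
A section of $\cK(\mu H)^2$ which vanishes on $2TP_0$ is zero. So Steps 4 to 6 are correct by Lemma \ref{lem:pencil}. The shape of the basis comes from (N) and the identity $\sum b_i\zeta_i=\kappa^e(\sum x^ib_i^q\,\eta)$.

We have $q<16pn$ and, with the stated probability, $\gamma\le2g$. Then $T=O(N)$ and $q\nu=O(pN)$. Sampling takes time $\Ot(p^2nN)$ by Theorem \ref{thm:main}. The expansions take time $O((pnN)^{1+\varepsilon})$ by Lemma \ref{lem:expand}. Steps 3 to 5 are instances of (N), with $O(q)$ unknowns and $\sigma=O(N)$. As $p\le n\le N$, the bound follows after rescaling $\varepsilon$. The last claim follows from Lemma \ref{lem:cost}.
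\end{proof}

\section{Single functions and parametrization}\label{sec:param}

If $N=O(n)$ and $p$ is fixed, then Theorem \ref{thm:basis} takes time $O(n^{\omega+\varepsilon})$. To find one function, we can replace matrix multiplication by Wiedemann's method, in the following form \cite{Wi,KS}.
\begin{enumerate}
\item[(W)] Let a matrix have at most $T$ rows and columns. Its rank and a uniformly random kernel vector can be found with $O(T)$ matrix-vector products and $\Ot(T^2)$ further operations, with failure probability $O(T^2/|k|)$.
\end{enumerate}
For this, we need a spanning set of a complete series whose linear combinations can be expanded quickly. We take monomials in a few random adjoints.

In this section, a bound $\gamma\ge g$ is part of the input. We redefine $N=n+\gamma+\deg D_+$ and again suppose that $|k|\ge N^5$. Fix an integer $r\ge2$, and put
\begin{gather*}
\beta=\lceil N^{1/r}\rceil,\qquad c=r(\beta-1),\qquad \mu=\lceil N/n\rceil+1,\qquad\ell=2\gamma+\mu n,\\
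\mu'=\lceil c\ell/n\rceil+1,\qquad T=c\ell+2\gamma+\mu'n,\qquad s=\lceil T/N\rceil+1 .
\end{gather*}
Let $\cM=\cK(\mu H)$, $\cL=\cK(\mu'H)$, $\cN=\cM^c\otimes\cL$, and $V=H^0(\cN)$. Then
\[
\deg\cM<\ell,\qquad 2g+\deg D_+\le\deg\cN<T=O(cN),\qquad s=O(c).
\]
For $\phi=(\phi_0,\dots,\phi_r)\in\Omega_\mu^{r+1}$, let $U(\phi)\subset H^0(\cM^c)$ be the span of the monomials
\[
\phi_0^{\,c-\alpha_1-\dots-\alpha_r}\phi_1^{\alpha_1}\cdots\phi_r^{\alpha_r},\qquad0\le\alpha_j<\beta .
\]

\begin{proposition}\label{prop:products}
Choose $\phi,\phi'\in\Omega_\mu^{r+1}$ and $\psi_i,\psi_i'\in\Omega_{\mu'}$, $1\le i\le s$, independently and uniformly. With probability at least $1-(c+1)T/|k|$,
\[
V=\sum_{i=1}^s\psi_iU(\phi)+\sum_{i=1}^s\psi_i'U(\phi').
\]
\end{proposition}

\begin{proof}
Equality means that some minor of size $\dim V\le T$ is nonzero. The entries of this minor have degree $c+1$ in the chosen forms. By the Schwartz--Zippel lemma, it suffices to find one choice over $\bar k$ for which equality holds.

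Let $Z$ be an effective divisor with $\deg Z\le N$. Since $\mu n>N$, the space $\Omega_\mu$ maps onto $H^0(\cM|_Z)$. Trivialize $\cM|_Z$, and choose a generator $t$ of the algebra $H^0(\cO_Z)$. Prescribing $\phi_0|_Z=1$ and $\phi_j|_Z=t^{\beta^{j-1}}$, we see that $U(\phi)$ maps onto $H^0(\cM^c|_Z)$ for one, and hence for general, $\phi$. In particular, we may fix $\phi$ such that $U=U(\phi)$ has dimension at least $N$.

Put $S_0=0$. For $i=1,\dots,s$, choose $\psi_i$ such that the multiplication map $\psi_i\colon U\to V/S_{i-1}$ has maximal rank, and put $S_i=S_{i-1}+\psi_iU$. Since $sN>\dim V$, one of these maps, say the $i$th, has a nonzero kernel element $w$. We claim that $w\,\Omega_{\mu'}\subset S_i$. Suppose that $\psi w\notin S_i$, and let $w_1,\dots,w_a$ map to a basis of the image of $\psi_i$. For general $t\in\bar k$, the elements $(\psi_i+t\psi)w_j$ and $(\psi_i+t\psi)w\equiv t\psi w$ are independent modulo $S_{i-1}$. This contradicts the maximality of the rank.

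So $S_s$ contains all sections of $\cN$ which vanish on the zero divisor $Z$ of $w$. As $\deg Z\le c\ell\le sN$, we can write $Z=Z_1+\dots+Z_s$, with $Z_i\ge0$ of degree at most $N$. Choose $\phi'$ such that $U(\phi')$ maps onto every $H^0(\cM^c|_{Z_i})$. The bundle $\cL(-Z_1-\dots-Z_{i-1})$ has degree at least $2g$, so it has a section $\psi_i'$ without zeros on $Z_i$. Then $\psi_i'U(\phi')$ maps onto the $i$th graded piece of $H^0(\cN|_Z)$, filtered by the partial sums of the $Z_j$. Hence $\sum_i\psi_i'U(\phi')$ maps onto $H^0(\cN|_Z)$, which proves the equality.
\end{proof}

\begin{theorem}\label{thm:blackbox}
Given $\Gamma$, $D$, and $\gamma\ge g$, we can compute $\dim L(D)$ and a uniformly random element of $L(D)$ in expected time $O(p^2N^{2+\varepsilon})$, with failure probability $O(1/N)$. The element is returned as a quotient of two polynomials in $x$ and $y$.
\end{theorem}

\begin{proof}
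Sample the $O(c)$ forms of Proposition \ref{prop:products} by Theorem \ref{thm:main}, and expand them on $2TP_0$ and $D_\pm$ by (KU). This takes time $O(p^2c^2N^{2+\varepsilon})$. The monomials define a surjection
\[
\Phi\colon k^{T'}\to V,\qquad T'=2s\beta^r=O(cN).
\]
The expansions of $\Phi(a)$ are found with $O(s)$ calls of (KU) in $r+1$ variables, in time $O(c\,(cN)^{1+\varepsilon})$. So we can apply (W) to the following three maps.

First, expansion on $TP_0$ is injective on $V$, so we obtain $\dim\ker\Phi$ from it. Second, the kernel of expansion on $D_+$ yields uniform sections $\theta_0,\theta_1$ of $\cN(-D_+)$. Third, map $(a_0,a_1)$ to the expansions of $\Phi(a_0)$ and $\Phi(a_1)$ on $D_-$ and of $\Phi(a_0)\theta_1-\Phi(a_1)\theta_0$ on $2TP_0$. By Lemma \ref{lem:pencil}, the kernel of this map surjects onto $L(D)$ via $\Phi(a_0)/\theta_0$, and the surjection has kernel $(\ker\Phi)^2$. This gives the dimension and a uniform element, in time $O(c^2N(cN)^{1+\varepsilon})$.

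Each $\Phi(a)$ is $(dx/f_y)^{c+1}$ times a polynomial of degree $O(cn)$ in $y$ and $O(cN)$ in $x$. Kronecker substitution and (KU) produce this polynomial in time $O(c\,(c^2nN)^{1+\varepsilon})$. Since $c=O(N^{1/r})$, the bound follows by taking $r$ large and rescaling $\varepsilon$. All failure probabilities are $O(T^2/|k|)=O(1/N)$.
\end{proof}

\begin{theorem}\label{thm:param}
Let $\Gamma$ be as in Notation \ref{not:setup}, with $g=0$. There is a Las Vegas algorithm which, in expected time $O(p^2n^{2+\varepsilon})$, returns $a,b,c\in k[t]$ of degree at most $n$ such that $(a:b:c)$ is a birational parametrization of $\Gamma$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:blackbox} with $\gamma=0$ and $D=P_0$. Here $N=n+1$, and $|k|\ge n^5$ suffices for the error bounds. With high probability, we get a nonconstant $u=\Phi(a_0)/\theta_0\in L(P_0)$. Then $t=1/u$ generates the function field and is a local parameter at $P_0$.

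Expanding $\Phi(a_0)$ and $\theta_0$ on $(T+2n+1)P_0$ gives $t$ as a series in $x$ modulo $x^{2n+1}$. Revert this series, and substitute it into the expansion of $y$. With Horner's rule and Newton iteration, this yields $x$ and $y$ modulo $t^{2n+1}$ in time $\Ot(n^2)$. Both functions have their poles bounded by $H$. So Pad\'e approximation recovers $x=a/c$ and $y=b/c$, with degrees at most $n$ and $c(0)\ne0$.

To certify the result, check these conditions, check that $a/c$ is nonconstant, and verify by (KU) that $f(a/c,b/c)\equiv0\bmod t^{n^2+1}$. The last congruence forces $F(a,b,c)=0$. A nonconstant map onto a curve of degree $n$ given by polynomials of degree at most $n$ is birational. If a check fails, we start again.
\end{proof}

\end{document}
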